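\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\scri}{\mathcal J^+}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\mathrm d}

\title{Semiglobal Conformal Regularity for Hyperboloidal Data\\ of Arbitrarily Large Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedrich's semiglobal theorem, and the computation by H\"ubner that illustrates it, produce a regular future timelike infinity from hyperboloidal vacuum data whose conformally rescaled fields are close to the Minkowskian ones up to null infinity. We prove the same conclusion with no bound on the rescaled fields, which need only be smooth. Smallness is required only of the physical data, in an unweighted $L^p$-Sobolev norm of hyperbolic space with any finite $p\ge2$. The class includes data of the type used numerically that have arbitrarily large Bondi mass and contain past trapped spheres. The proof restarts a conformal Gauss gauge finitely many times. Each restart enlarges the region in which the locally rescaled curvature is small.
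\end{abstract}

Penrose's conformal compactification \cite{Pe} turns the late-time behavior of an isolated system into a question about smoothness at finite points of a rescaled spacetime $({\cal M},g=\Omega^2\tilde g)$. Friedrich's conformal field equations allow this question to be posed as an initial value problem on a hyperboloidal slice \cite{Fr83}. He proved that if the conformal data are close to those of a Minkowskian hyperboloid, then the generators of null infinity $\scri$ meet in a regular point $i^+$ \cite{Fr86}. H\"ubner \cite{Hu} reconstructed such a spacetime numerically, and this is the main result reported by Husa \cite{Husa}, who names strong data as the next goal.

The closeness in Friedrich's theorem is measured in Sobolev norms of the compactified slice, and it includes the Weyl tensor divided by $\Omega$. In particular the Bondi mass is small. Later theorems that derive a regular $i^+$ from Cauchy data also perturb in strong norms. L\"ubbe and Valiente Kroon \cite{LV} reproved the theorem in a conformal Gauss gauge and extended it to certain radiative reference solutions, and N\"utzi \cite{Nu} treated small data which decay rapidly to Kerr data. Much weaker hypotheses are known to give future completeness; see Luk and Oh \cite{LO}, Shen \cite{Sh}, and, for hyperboloidal data small in unweighted $L^2$-Sobolev norms, Wang and Yuan \cite{WY}. These results do not give a smooth conformal extension. Luk, Oh and Warnick \cite{LOW} obtain completeness from smallness of a weak norm, and almost sharp peeling if a strong norm and the mass are small as well.

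Here we show that a weak norm suffices for the full conformal structure. On the unit ball $\B$ with coordinates $z$, let
\[
 \rho=\tfrac12(1-|z|^2),\qquad b=\rho^{-2}\dd z^2,
\]
and let $r$ be the distance from the origin in the hyperbolic metric $b$. The unit hyperboloid has fundamental forms $\tilde h=\tilde k=b$. We call vacuum data on $\B$ \emph{conformally smooth} if they induce hyperboloidal data for the conformal field equations which are $C^\infty$ on $\bar\B$. By the local existence theorem of \cite{Fr83}, the future development then has a smooth conformal extension $({\cal M}_0,g,\Omega)$ near $\partial\B$. In it $\bar\B$ is spacelike, we may take $\Omega=\rho$ on $\bar\B$, a piece of $\scri$ starts at $\partial\B$, and the rescaled Weyl tensor is smooth up to $\scri$. We will prove that conformally smooth data develop a smooth $\scri$ and a regular $i^+$ whenever
\begin{equation}\label{small}
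 \|\tilde h-b\|_{W^{9,p}(\B,b)}+\|\tilde k-b\|_{W^{8,p}(\B,b)}\le\epsilon_p
\end{equation}
for some $2\le p<\infty$. The constant $\epsilon_p$ depends only on $p$. The condition carries no weight and is invariant under the Lorentz group.

The article has three parts. The first deals with the constraints and shows that \eqref{small} admits strong fields. The second sets up the evolution, proves an estimate for one restart of the gauge, and deduces the theorem. The last discusses what remains open.

\bigskip
We use the class of data considered in \cite{Husa}. Let $h$ be a smooth metric on $\bar\B$ for which $\partial\B$ is umbilic, and put $\hat h=\rho^{-2}h$ and $S=-6-\mathrm{Scal}(\hat h)$. Andersson, Chru\'sciel and Friedrich \cite{ACF} proved that the Yamabe equation
\begin{equation}\label{yamabe}
 -8\Delta_{\hat h}\phi+6(\phi^5-\phi)=S\phi
\end{equation}
has a unique solution that is positive and smooth on $\bar\B$, and that $\tilde h=\tilde k=\phi^4\hat h$ are conformally smooth vacuum data. Their mean curvature is $3$, which fixes the unit of mass.

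\begin{proposition}\label{data}
(a) These data satisfy \eqref{small} if $\|\hat h-b\|_{W^{9,p}}$ is sufficiently small.

(b) For $p>4$ there is a family of such data along which the left side of \eqref{small} tends to zero, the Bondi mass tends to infinity, and each member contains a past trapped sphere.
\end{proposition}

\begin{proof}
(a) The Green function $G=e^{-2r}/(4\pi\sinh r)$ of $-\Delta_b+3$ is integrable. With interior elliptic estimates it follows that this operator is an isomorphism $W^{9,p}\to W^{7,p}$ and $C^{2,1/2}\to C^{0,1/2}$. The implicit function theorem gives a solution of \eqref{yamabe} with $\|\phi-1\|_{W^{9,p}}\le C_p\|\hat h-b\|_{W^{9,p}}$. Elements of $W^{9,p}$ tend to zero at infinity. Hence $h=\dd z^2$ on $\partial\B$, and both this solution and that of \cite{ACF} tend to $1$. They coincide, by the maximum principle applied to their quotient.

(b) Fix $0\ne\zeta_1\in C_c^\infty(0,1)$ and a smooth $\zeta_2$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For large $R$ put $\alpha=e^{-R/2}$ and
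\[
 \hat h=\dd r^2+\sinh^2\! r\,\big[\dd\vartheta^2+(\sin\vartheta\,\dd\varphi+\beta\,\dd\vartheta)^2\big],
 \qquad \beta=\alpha\,\zeta_1(r-R)\,\zeta_2(\sinh R\sin\vartheta).
\]
The tensor $\hat h-b$ and its covariant derivatives are $O(\alpha)$, and its compact support has volume $O(e^{2R})$. Its $W^{9,p}$ norm therefore tends to zero. Each sphere $r=\mathrm{const}$ is round and has the same area form as for $b$. Only its shear differs, and the Gauss and Riccati equations give $S=\frac12(\partial_r\beta)^2$. Thus $v=\phi-1$ is $O(\alpha^2)$ in $C^{2,1/2}$, and \eqref{yamabe} yields
\[
 v=\tfrac18\,G*S+O(\alpha^3)\quad\text{in }C^1 .
\]

On the sphere $r=R+2$ we have $G*S\ge c\alpha^2$, because each of its points is within bounded distance of a set of fixed volume where $S\ge c\alpha^2$. We also have $\partial_r(G*S)\le0$, because moving outward increases the distance to every point of the support of $S$. The mean curvature of this sphere is
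\[
 H=\phi^{-2}\big(2\coth r+4\,\partial_r\phi/\phi\big)=2-4v+4\,\partial_rv+O(\alpha^4),
\]
so $0<H<2$ for large $R$. Both future null expansions $2\pm H$ are positive, and the sphere is past trapped.

For $s=r-R-2\ge0$ we have
\[
 (-\Delta_b+3)(e^{-3s}+e^{-4s})=\big(-5+O(e^{-2R})\big)e^{-4s}.
\]
Hence $1+c'\alpha^2(e^{-3s}+e^{-4s})$ is a subsolution of \eqref{yamabe} there. For small $c'>0$ it lies below $\phi$ at $s=0$, and so everywhere. Smoothness of $\phi$ and \eqref{yamabe} imply that $v/\rho^3$ is smooth at $\partial\B$. The Bondi energy, which is the limit of the Hawking energies of the coordinate spheres, is therefore
\[
 \lim_{r\to\infty}\sqrt{\frac{\mathrm{Area}}{16\pi}}\Big(1-\frac1{16\pi}\oint(H^2-4)\Big)
 =\frac2\pi\int_{S^2}\lim_{r\to\infty}v\sinh^3\! r\ \ge\ c''e^{2R}.
\]
The Bondi momentum vanishes, since the data are invariant under rotations about the axis and under $(\vartheta,\varphi)\mapsto(\pi-\vartheta,-\varphi)$.
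\end{proof}

By part (a) it is enough that $\rho^j|\partial^j(h-\dd z^2)|\le\epsilon\rho^{\sigma}$ for $j\le9$, with any $\sigma>0$ and small $\epsilon=\epsilon(\sigma)$. Even the first derivatives of the free metric may thus be arbitrarily large.

\bigskip
We turn to the evolution and begin with the physical spacetime. We use Gaussian coordinates $(t,z)$, with the data at $t=1$. The reference solution is the Milne metric $-\dd t^2+t^2b$, which we call the model. Let $e_0=\partial_t$ and $e_i$ form a parallelly propagated orthonormal frame, and write $te_i=a_i{}^j\rho\,\partial_j$, with $a=(\rho^2\tilde h)^{-1/2}$ initially. Let $k$ and $\Gamma$ be $t$ times the frame components of the second fundamental form and of the connection of the slices. Let $w=(w^E,w^B)$ be $t^2$ times the electric and magnetic parts of the Weyl tensor. In the model $a=k=1$, $\Gamma=\Gamma_0$ and $w=0$.

Put $u=(a-1,k-1,\Gamma-\Gamma_0)$, and regard $u$ and $w$ as tensors on $(\B,b)$ by means of the frame $\rho\,\partial_j$. With a dot for $t\partial_t$ and $\nabla$ the connection of $b$, the structure equations and Bianchi identities give
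\begin{equation}\label{gauss}
\begin{gathered}
 \dot a=-(k-1)a,\qquad \dot k=-(k-1)-(k-1)^2-w^E,\qquad \dot\Gamma=-(k-1)\Gamma+1*w^B,\\
 \dot w+w+A^ia_i{}^j\nabla_jw=u*w .
\end{gathered}
\end{equation}
A star denotes a product whose coefficients are bounded with all their derivatives. The $A^i$ are the constant symmetric matrices of the curl system for pairs of symmetric trace-free tensors, and $A^i\xi_i$ has eigenvalues $0,\pm\frac12|\xi|,\pm|\xi|$. This is the standard symmetric hyperbolic frame reduction, and its solutions with vacuum data are vacuum spacetimes \cite{Fr96}.

The next lemma rests on the damping term $w$ in \eqref{gauss}, which was used for $p=2$ in \cite{WY}. Exponential weights centered at arbitrary points extend the argument to finite $p$.

\begin{lemma}\label{physical}
If \eqref{small} holds with $\epsilon_p$ small, the solution exists for all $t\ge1$, and
\[
 \delta:=\sup_{t\ge1}\|(u,w)\|_{C^5(\B,b)}\le C_p\epsilon_p .
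\]
Causal geodesics and timelike curves of bounded acceleration are future complete.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_7$ be the supremum of the $H^7$ norms over unit balls. It controls the $C^5$ norm, and the smooth solution continues as long as $\|(u,w)\|_7$ stays small \cite{Ka}. For $y\in\B$ and small $\lambda>0$ put
\[
 \chi_y=e^{-(1-1/p)\,\mathrm{dist}_b(\cdot,y)},\qquad
 {\cal E}_y^2=\sum_{j\le7}\lambda^{2j}\|\chi_y\nabla^jw\|_{L^2}^2 .
\]
Then $\|w\|_7\le C_\lambda\sup_y{\cal E}_y$. The Gauss--Codazzi equations give $\|w\|_{W^{7,p}}\le C_p\epsilon_p$ at $t=1$. Volumes grow like $e^{2r}$, so $\chi_y\in L^q$ for $1/q=1/2-1/p$. By H\"older's inequality, ${\cal E}_y\le C_p\epsilon_p$ initially.

Differentiate the equation for $w$ and integrate by parts on balls whose radius decreases at rate $2$ in $\log t$. The boundary terms have a good sign, and the initial radius is finally sent to infinity. The damping term contributes $-{\cal E}_y$ to $\dot{\cal E}_y$, and the gradient of the weight contributes at most $(1-1/p){\cal E}_y$. The commutator of $\nabla^j$ with $A^i\nabla_i$ has order $j-1$ and contributes at most $C\lambda{\cal E}_y$. The remaining terms contain $u$ and are bounded by the product and commutator inequalities on unit balls. Hence
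\[
 \dot{\cal E}_y\le\big(-1/p+C\lambda+C_\lambda\|u\|_7\big)\,{\cal E}_y .
\]
Fix $\lambda$ with $C\lambda\le1/(4p)$. While $C_\lambda\|u\|_7\le1/(4p)$, we obtain $\|w\|_7\le C_p\epsilon_p\,t^{-1/(2p)}$. The equation for $k$ gives the same bound for $\|k-1\|_7$, and integrating the equations for $a$ and $\Gamma$ gives $\|u\|_7\le C_p\epsilon_p$. A continuity argument proves the first assertion.

The slices are complete and expanding. Along a causal geodesic $\dd t/\dd s$ is therefore nonincreasing, and along a timelike curve of bounded acceleration it grows at most exponentially in proper time. Such curves stay in compact sets for finite $s$.
\end{proof}

The slices are Cauchy surfaces, so by completeness $[1,\infty)\times\B$ is the maximal future development. From now on we use only that $\delta$ is small and that the data are conformally smooth with $a=1$ on $\partial\B$. No decay rate is needed.

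\medskip
We write the conformal field equations in the gauge independent form that underlies \cite{Fr95}; see \cite{CG} for the tractor formulation. A point of the bundle $\G$ is a conformally orthonormal frame, with future pointing $e_0$, together with a Weyl connection at its base point. The structure group $P$ consists of Lorentz transformations, dilations and changes of the Weyl connection. The normal Cartan connection $\omega$ takes values in $\mathfrak{so}(2,4)=\mathbb R^4\oplus\mathfrak p$. It combines the coframe $\theta^a$, the connection coefficients and the Schouten tensor. Let $X_a$ be the standard basis of $\mathbb R^4$ and $D_a=\omega^{-1}(X_a)$.

The conformal factor $\Theta$ of a frame is defined by $\Theta^2\tilde g(e_a,e_b)=\eta_{ab}$. It is the first component of the parallel tractor $I:\G\to\mathbb R^6$ of the vacuum metric. Let $\psi_0=\Theta^{-1}C^a{}_{bcd}$ denote the frame components of the rescaled Weyl tensor. Then, with $A^0=1$,
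\begin{equation}\label{cfe}
 \dd\omega+\tfrac12[\omega,\omega]=\tfrac12\kappa_{ab}\,\theta^a\wedge\theta^b,\qquad
 \dd I=-\omega I,\qquad A^aD_a\psi_0=0,
\end{equation}
where $\kappa_{ab}\in\mathfrak p$ is bilinear in $I$ and $\psi_0$ with constant coefficients.

Let $\psi_j$ be the list of all $D$-derivatives of $\psi_0$ of order at most $j$. Right translation takes $D_a$ to a constant combination of the $D_b$ and vertical generators. By induction, $\psi_j$ therefore transforms in a finite dimensional representation of $P$. No derivative of a gauge transformation enters, and this is why restarting the gauge will lose no derivatives. Since $[D_a,D_b]=-\omega^{-1}(\kappa_{ab})$ is vertical, we have
\begin{equation}\label{jets}
 \dd\psi_j=\omega*\psi_{j+1},\qquad
 |A^aD_a\psi_j|\le C_j\,|I|\,|\psi_{\lfloor(j-1)/2\rfloor}|\,|\psi_{j-1}| .
\end{equation}
Multiplying a frame by $\lambda$ multiplies $D^j\psi_0$ by $\lambda^{3+j}$. In a gauge attached to the time $t$ we always compute $I$ and $\psi_j$ from the metric $t^{-2}\tilde g$. This multiplies $I$ by $t$ and $\psi_j$ by $1/t$, and does not change $\omega$.

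Suppose that a map from a convex domain in $\mathbb R^4$ into $\G$ pulls $\omega$ back to a bounded form. The first identity in \eqref{jets}, with the embeddings $W^{1,2}\subset L^4$, $W^{1,4}\subset L^5$ and $W^{1,5}\subset L^\infty$, gives
\begin{equation}\label{sob}
 \sup|\psi_j|\le C\,\|\psi_{j+3}\|_{L^2}.
\end{equation}
The constant depends only on $j$, the bound for $\omega$, and the diameter and inradius of the domain.

\medskip
Next we attach a conformal Gauss gauge to every slice. The model is the cone
\[
 \C=\{(\tau,z):0\le\tau<1-|z|\},\qquad \Theta_0=\tfrac12\big((1-\tau)^2-|z|^2\big),
\]
with metric $\Theta_0^{-2}(-\dd\tau^2+\dd z^2)$, and its Gaussian time is given by $t^2=1+2\tau/\Theta_0$. By the \emph{flat gauge} of conformally Cartesian coordinates $Z^a$ of the model we mean the coordinate frame with the flat connection. It has $\omega=X_a\dd Z^a$.

Let $f_t(z)\in\G$ be the frame $te_a$ at $(t,z)$ with the Levi-Civita connection of $\tilde g$. Let $\gamma_0(z)\in P$ be the element which, in the model, takes $f_1(z)$ to the flat gauge of $(\tau,z)$. It divides the frame by $\rho$ and changes the connection by the one-form with components $(-1,-z)/\rho$ in the new frame. In the actual spacetime put $\sigma_t=f_t\gamma_0$, and let $\Phi_t(\tau,z)$ be the point reached from $\sigma_t(z)$ by following $D_0$ for the time $\tau$.

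The vector $I\circ f_t$ is constant, so by \eqref{cfe} $I\circ\Phi_t$ is the same function as in the model. In particular $\Theta\circ\Phi_t=\Theta_0$. The flow lines project to conformal geodesics, which in vacuum are curves of constant physical acceleration \cite{Fr03}. Their proper time is $t\int\dd\tau/\Theta_0$. By Lemma \ref{physical}, $\Phi_t$ is defined on all of $\C$, although it may have caustics. Moreover,
\begin{equation}\label{time}
 \text{the Gaussian time of }\Phi_t(\tau,z)\text{ is at least }\ t+t\int_0^\tau\frac{\dd\tau'}{\Theta_0(\tau',z)},
\end{equation}
and this integral diverges as $\tau\to1-|z|$.

\begin{lemma}\label{edge}
For each $t\ge1$, $\Phi_t$ extends smoothly to a neighborhood of the edge $\{0\}\times\partial\B$ in $\bar\C$, as a map into the bundle over ${\cal M}_0$. It covers the identity of $\partial\B$.
\end{lemma}

\begin{proof}
The frame of $\sigma_1$ consists of the $g$-unit normal and the vectors $a_i{}^j\partial_j$, so it is smooth on $\bar\B$. Its connection differs from that of $g$ by the one-form with components $\big((-1,-z)-\nabla_a\Omega\big)/\rho$. The numerator vanishes on $\partial\B$, because $a=1$ there and $\scri$ is null. Thus $\sigma_1$ is smooth on $\bar\B$.

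The element $\omega(t\partial_tf_t)$ is the same constant as in the model. Hence $\xi(z)=\omega(t\partial_t\sigma_t)$ can be computed in the model. There $\sigma_t(z)$ is an orbit of the physical dilation, whose generator is a conformal Killing field of $-\dd\tau^2+\dd z^2$. It follows that $\xi(z)$ is a polynomial, with translation part $\rho(z)X_0$. On $\partial\B$ the field $\omega^{-1}(\xi(z))$ is vertical, and its flow exists for all time. Smooth dependence on parameters shows that $\sigma_t$ is smooth on $\bar\B$. The flow of $D_0$ then gives the claim.
\end{proof}

The gauge must be measured at the natural scale of each of its curves. For $n\in\B$ put $Z=(Z^0,\vec Z)=(\tau,z-n)/\rho(n)$, multiply the frames of $\Phi_t$ by $\rho(n)$, and call the resulting map $\Phi_{t,n}$. Its domain and conformal factor are
\[
 \C_n=\{0\le Z^0<\ell_n(\vec Z)\},\quad \ell_n=\frac{1-|z|}{\rho(n)},\qquad
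 \hat\Theta_n=1-Z^0-n\cdot\vec Z-\tfrac14(1-|n|^2)Z^2,
\]
where $Z^2=\eta_{ab}Z^aZ^b$. We call $\{Z^0=\ell_n\}$ the \emph{roof}. The function $\ell_n$ is concave and $1$-Lipschitz, with $1\le\ell_n(0)\le2$. These objects extend continuously to $|n|=1$, where the roof is a null hyperplane and the initial slice is the half-space model of $b$. The models thus form a compact family.

The convex sets $\T_n=\C_n\cap\{|\vec Z|<\frac12\}$ will be called \emph{tubes}. Evaluating on $\Phi_{t,n}$, define
\[
 N_t(n)=\sup_{\T_n}|\psi_2|+\|\psi_5\|_{L^2(\T_n)}
\]
if every $\psi_j$ is bounded on $\T_n$, and $N_t(n)=\infty$ otherwise.

\begin{lemma}\label{control}
The following hold for small $\delta$, uniformly in $t\ge1$ and in $n$ near any $n_0\in\bar\B$.

(a) Identify $\G$ with the model bundle through $(s,\vec Z,\gamma)\mapsto f_{st}(n+\rho(n)\vec Z)\gamma$. On each compact subset of $\C_{n_0}$, the map $\Phi_{t,n}$ differs from the model map by $O(\delta)$ in $C^1$, and $|\psi_5|=O(\delta)$.

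(b) Let $\vec Z$ lie in a bounded set on which $\ell_n\ge\frac1{16}$, and let $\delta\le\nu\le1$. If $|\psi_2|\le\nu$ on an initial segment of the line $\vec Z=\mathrm{const}$, then $\mu=\Phi_{t,n}^*\omega-X_a\dd Z^a$ and its first and second derivatives are $O(\nu)$ on that segment.

Moreover, if $N_t(n)<\infty$, all derivatives of $\mu$ are bounded on $\T_n$.
\end{lemma}

\begin{proof}
In the stated identification the model connection depends smoothly on $n\in\bar\B$. By Lemma \ref{physical}, with \eqref{gauss} for the time derivatives, $\omega$ differs from it by $O(\delta)$ in $C^2$ on compact sets, and $\psi_5=O(\delta)$ there. Part (a) follows by comparing the flows of $D_0$.

For (b), note that $\mu_0=0$ and that $\mu_i$ is $O(\delta)$ in $C^2$ at $Z^0=0$. By \eqref{cfe},
\[
 \partial_0\mu_i+[X_0,\mu_i]=\kappa_{0b}\,(\delta^b_i+\mu^b_i),
\]
where $\mu^b$ is the translation part of $\mu$. Differentiate $j$ times and use \eqref{jets}. The result is a linear ordinary differential equation for $\partial^j\mu$. Its coefficients and source involve only $I$, $\psi_j$ and lower derivatives of $\mu$ on the same line, and each source term contains a factor $\psi_j$. Induction on $j$ proves (b) and the last assertion.
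\end{proof}

The gain from a restart is visible in a second system of model coordinates. Put $Q=\hat\Theta_n+2Z^0$, which is positive on $\bar\C_n$ away from the edge, and
\[
 Y=(-1,\vec 0)+Q^{-1}\big(Z-\tfrac12Z^2\,(1,n)\big).
\]
This is a special conformal transformation followed by a translation. Direct computation gives
\begin{equation}\label{Y}
\begin{gathered}
 \eta_{ab}\dd Y^a\dd Y^b=Q^{-2}\eta_{ab}\dd Z^a\dd Z^b,\qquad -Y^2=\hat\Theta_n/Q,\qquad Z^0=\tfrac12Q\,(1+Y^2),\\
 Q^{-1}=-Y^0+n\cdot\vec Y+\tfrac14(1-|n|^2)(1+2Y^0-Y^2).
\end{gathered}
\end{equation}
The roof lies on the past light cone of $Y=0$, and the Gaussian time of the model is $(-Y^2)^{-1/2}$. The physical dilation by a factor $L$ is therefore the map $m:Y\mapsto Y/L$. It preserves each generator of the roof.

\begin{proposition}\label{step}
There are absolute constants $L>1$, $\epsilon_*>0$ and $C_*$ with the following property. Let $t\ge1$, $n\in\B$ and
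\[
 N=\sup\big\{N_t(n'):\ 1-|n'|\le\tfrac12(1-|n|)\big\}.
\]
If $N+\delta\le\epsilon_*$, then $N_{Lt}(n)\le\frac12N+C_*\delta$.
\end{proposition}

\begin{proof}
We write $C$ for absolute constants and $C_L$ for constants that may depend on $L$. The number $L$ is fixed at the end, and $\epsilon_*$ after it.

\smallskip\noindent\emph{The domain.}
Let $W$ be the set of points with $Z^0<\ell_n$ at distance less than $c_0$ from $\T_n$. Choose the absolute constant $c_0\le\frac18$ so that $Q\ge c_0$ on $W$. The set $W$ is convex and $Y(W)$ is uniformly bounded. By \eqref{Y}, for large $L$ the set $K=m(\bar W)$ is a compact subset of $\bar\C_n\cap\{Z^0\ge1\}$. This remains true for $|n|=1$, where $Q^{-1}$ is linear in $Y$, and $K$ depends continuously on $n\in\bar\B$.

Let $J$ be the flat causal past of $K$ in $\{Z^0\ge0\}$. A future causal curve in $\bar\C_n$ which starts on the roof stays on a generator. Hence $J$ meets the roof only in generators through $K$, and these are generators through $\bar W$. Where $0\le Z^0\le\frac38$, they satisfy $|\vec Z|<4$, \emph{whatever the value of $L$}.

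The upper boundary of $J$ is a $1$-Lipschitz graph. Smoothing it, flattening it and raising it slightly gives a smooth $F(\vec Z)$ with $\sup|\dd F|<1$ and $J\subset\{Z^0<F\}$. We choose $F$ so that $\{0\le Z^0\le F\}$ is compact and its points on the roof with $Z^0\le\frac38$ have $|\vec Z|<5$. Put
\begin{gather*}
 U=\{Z\in\C_n:\ Z^0\le F,\ \ell_n\ge\tfrac18\},\qquad U_0=U\cap\{Z^0\le\tfrac38\},\\
 V=\{Z\in\C_n:\ \tfrac1{16}<\ell_n<\tfrac12,\ |\vec Z|<5\}.
\end{gather*}
Then $m(W)\subset U$, and $U_0\setminus V$ has compact closure in $\C_n$. A function $F$ chosen for $n_0\in\bar\B$ serves for all nearby $n$. By compactness of $\bar\B$, the constants below are independent of $n$.

The set $V$ is covered by at most $C$ of the tubes entering $N$, with $\frac1{32}\le\rho(n')/\rho(n)\le\frac12$. Together with Lemma \ref{control}(a), this gives
\begin{equation}\label{layer}
 \sup_V|\psi_2|+\|\psi_5\|_{L^2(V)}\le CN,\qquad \sup_{U_0\setminus V}|\psi_5|\le C_L\delta .
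\end{equation}
Every $\psi_j$ is bounded on $U_0$.

\smallskip\noindent\emph{The energy estimate.}
For $T\ge t$ let $U^T$ be the part of $U$ which $\Phi_{t,n}$ maps to Gaussian time at most $T$. It is a union of initial segments of the lines $\vec Z=\mathrm{const}$, and it is compact by \eqref{time}. Assume that $|\psi_2|\le\nu$ on $U^T$, where $\nu=\nu(L)$ is small and $\delta\le\nu$. By Lemma \ref{control}(b), $\mu$ is at most $C_L\nu$ in $C^1$ on $U^T$. The gauge is then nondegenerate there, and $Z^0-F$, $Y^0$ and the Gaussian time have timelike gradients.

Let $\gamma_1(Z)\in P$ take the flat gauge of $Z$ to that of $Y$, and regard $\Psi=\Phi_{t,n}\gamma_1$ as a function of $Y$. This change of coordinates and gauge, and its inverse, are bounded by $C_L$ on $U\cap\{Z^0\ge\frac18\}$. They are bounded by $C$ on $V\cap\{Z^0\ge\frac18\}$ and on $W$. Let $\chi(Z^0)$ vanish for $Z^0\le\frac18$ and equal $1$ for $Z^0\ge\frac14$. By \eqref{jets}, $\psi=\psi_5\circ\Psi$ satisfies
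\[
 A^ae_a{}^c\,\frac{\partial(\chi\psi)}{\partial Y^c}=G_0+G_1,\qquad
 |G_0|\le C_L\nu\,|\chi\psi|,\qquad |G_1|\le C\,|\partial_Y\chi|\,|\psi|,
\]
where $e_a{}^c-\delta_a^c$ is at most $C_L\nu$ in $C^1$.

The source $G_1$ is supported in $U_0$. On the part of its support inside $V$, the coordinate $Y^0$ ranges over an interval of length at most $C$. Hence \eqref{layer} gives
\[
 \int\|G_1\|_{L^2(\{Y^0=s\})}\,\dd s\le CN+C_L\delta .
\]
Apply the energy identity on $U^T\cap\{Y^0\le s\}$. Wherever $\chi\ne0$, the boundary of this set is a spacelike future boundary, so the flux through it is nonnegative. Choose $\nu(L)$ so small that the Gronwall factor is at most $2$. Then
\begin{equation}\label{energy}
 \sup_s\|\chi\psi\|_{L^2(U^T\cap\{Y^0=s\})}\le CN+C_L\delta .
\end{equation}

For $q\in U^T\setminus U_0$ consider the cone $\{q-s(1,\vec v):0\le s\le\frac18,\ |\vec v|\le\frac12\}$. It lies in $U\cap\{\chi=1\}$. It also lies in $U^T$, because its rays are past timelike as long as they stay in $U^T$. Apply \eqref{sob} on these cones, and \eqref{layer} on $U_0$. We obtain $|\psi_2|\le C_L(N+\delta)$ on $U^T$, which is less than $\nu/2$ if $\epsilon_*$ is small.

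The supremum of $|\psi_2|$ over $U^T$ is continuous in $T$, since these sets are compact and the Gaussian time increases strictly along each line. At $T=t$ it is at most $C_L\delta$. The assumption therefore holds for all $T$. Thus \eqref{energy} holds on $U$, and $\mu$ is at most $C_L(N+\delta)$ in $C^1(U)$.

All $\psi_j$ are bounded on $U$. Indeed, let $j\ge6$ and suppose that $\psi_{j-1}\in L^2(U)$. Then $\psi_{j-4}$ is bounded by \eqref{sob}. Since $\lfloor(j-1)/2\rfloor\le j-4$, the source in \eqref{jets} lies in $L^2(U)$. The same energy identity, with constants depending on $j$ but not on $T$, gives $\psi_j\in L^2(U)$.

\smallskip\noindent\emph{Rescaling.}
On $W$ define $\Phi'(Z)=\Phi_{t,n}(m(Z))\gamma_2(Z)$. Here $\gamma_2$ is chosen so that, in the model, $\Phi'$ is the image of the flat gauge under the dilation $m$ and thus extends $\Phi_{Lt,n}$. We attach $\Phi'$ to the time $Lt$. Then $\Theta\circ\Phi'=\hat\Theta_n$, and $\Phi'^*\omega-X_a\dd Z^a$ is at most $C_L(N+\delta)$ in $C^1(W)$.

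In the $Y$-gauge, this operation replaces $Y$ by $Y/L$, divides the frame by $L$, and divides the physical metric by $L^2$. It multiplies $D^j\psi_0$ by $L^{-4-j}$, while the change of variables multiplies $L^2$ norms by $L^2$. From \eqref{energy}, and \eqref{sob} on $W$, we get
\begin{equation}\label{gain}
 \sup_W|\psi_2\circ\Phi'|+\|\psi_5\circ\Phi'\|_{L^2(W)}\le CL^{-2}N+C_L\delta .
\end{equation}

\smallskip\noindent\emph{Change to the new gauge.}
The map $(Z,\gamma)\mapsto\Phi'(Z)\gamma$ is a local diffeomorphism from $W\times P$ to $\G$. The closed base $\{Z^0=0,\ |\vec Z|\le\frac12\}$ of the tube is a compact subset of $W$. By Lemma \ref{control}(a) and the inverse function theorem, we can write on this base
\begin{equation}\label{lift}
 \Phi_{Lt,n}(Z)=\Phi'(\zeta(Z))\,\gamma(Z),
\end{equation}
with $(\zeta,\gamma)$ within $C_L\delta$ of $(\mathrm{id},1)$ in $C^1$.

On $W$ times a compact neighborhood of $1\in P$, the pullback of $D_0$ is within $C_L(N+\delta)$ of the model field in $C^1$. Its flow extends \eqref{lift} along the lines of the tube. By Gronwall's inequality for the flow and its linearization, $(\zeta,\gamma)$ stays within $C_L(N+\delta)$ of $(\mathrm{id},1)$ in $C^1$ as long as $\zeta\in W$. For small $\epsilon_*$, the point $\zeta$ could leave $W$ only through the roof. But evaluating $\Theta$ in \eqref{lift} shows that $\hat\Theta_n(\zeta(Z))$ is comparable to $\hat\Theta_n(Z)$, which is positive on the tube. So \eqref{lift} holds on all of $\T_n$.

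The map $\zeta$ is $C^1$-close to the identity on a convex set. It is therefore injective, with Jacobian close to $1$. By equivariance all $\psi_j\circ\Phi_{Lt,n}$ are bounded, and \eqref{gain} gives $N_{Lt}(n)\le CL^{-2}N+C_L\delta$. Choose $L$ with $CL^{-2}\le\frac12$.
\end{proof}

We can now prove the main result.

\begin{theorem}
For every $2\le p<\infty$ there is an $\epsilon_p>0$ with the following property. If conformally smooth vacuum data on $\B$ satisfy \eqref{small}, their maximal future development is future causally geodesically complete and has a $C^\infty$ conformal extension $({\cal M},g,\Omega)$. Its future boundary in ${\cal M}$ consists of a smooth null hypersurface $\scri$ and a regular point $i^+$, at which $\Omega$ and $\dd\Omega$ vanish and the Hessian of $\Omega$ is nondegenerate. Every generator of $\scri$ runs from $\partial\B$ to $i^+$.
\end{theorem}

\begin{proof}
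Completeness is part of Lemma \ref{physical}. Decrease $\epsilon_*$ so that $N_t(n)+\delta\le\epsilon_*$ makes $|\mu|\le\frac1{10}$ on $\T_n$ in Lemma \ref{control}(b). Choose $\epsilon_p$ so that $\delta\le\epsilon_*/2$ and $C_*\delta\le\epsilon_*/4$.

By Lemma \ref{edge} every $\psi_j\circ\Phi_1$ is bounded near the edge. Rescaling the frames gives $N_1(n)=O(\rho(n)^3)$. Hence there is a $\lambda_0>0$ such that $N_1(n)\le\epsilon_*/2$ for $1-|n|\le\lambda_0$. The size of the conformal data enters only through $\lambda_0$. Proposition \ref{step} now gives, by induction,
\[
 N_{L^j}(n)\le\epsilon_*/2\qquad\text{for }1-|n|\le2^j\lambda_0 .
\]
Take $j$ with $2^j\lambda_0\ge1$ and put $T=L^j$. Then $N_T(n)\le\epsilon_*/2$ for all $n\in\B$.

By Lemma \ref{control}, all derivatives of $\Phi_T^*\omega$ are bounded on each tube. Together with Lemma \ref{edge}, this shows that $\Phi_T^*\omega$ is smooth on the closed convex cone $\bar\C$, including its vertex. By Whitney's theorem it extends smoothly beyond $\bar\C$. Its coframe is uniformly close to $(\dd\tau,\dd z)$. So $g=\eta_{ab}\theta^a\theta^b$ is a smooth Lorentzian metric near $\bar\C$, and on $\C$
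\[
 g=\Omega^2\,\varphi^*\tilde g,\qquad \Omega=\Theta_0/T,
\]
where $\varphi:\C\to\{t\ge T\}$ is the projection of $\Phi_T$ to the spacetime.

The map $\varphi$ is a local diffeomorphism, and it is proper. Indeed, causal curves cover $b$-distance at most $2\log(t/T)$ between the times $T$ and $t$. On the preimage of a compact set, $z$ therefore stays in a compact subset of $\B$, and \eqref{time} keeps $\tau$ away from $1-|z|$. Hence $\varphi$ is a covering. Each point of the slice $t=T$ has exactly one preimage, so $\varphi$ is a diffeomorphism onto $\{t\ge T\}$.

By Lemma \ref{edge}, this chart is smoothly compatible with ${\cal M}_0$ near $\partial\B$, where all the slices $1\le t\le T$ end. Joining the two conformal factors by a partition of unity extends the whole development. Since $I\circ\Phi_T$ has its model value, \eqref{cfe} shows that $\dd\Omega$ is null on $\{\tau=1-|z|\}$. The generators of this hypersurface can be parametrized by $\tau\in[0,1)$, so they end at the vertex $(1,\vec 0)$. The vertex is a nondegenerate critical point of $\Theta_0$.
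\end{proof}

With Proposition \ref{data}(b), the theorem gives data in the class of \cite{Husa} which have arbitrarily large Bondi mass, contain past trapped spheres, and evolve into a regular $i^+$. The time reverses of Christodoulou's short pulse spacetimes \cite{Ch} also contain past trapped spheres, but they are built from characteristic data and are exactly flat behind the pulse. Here the regularity of $i^+$ follows from a norm bound on spacelike data.

\bigskip
Several questions remain. The constants $\epsilon_p$ have not been evaluated, so the theorem does not certify the particular data set evolved in \cite{Hu}. We have not optimized the number of derivatives, which exceeds that in \cite{Fr86}, and \eqref{small} requires the mean curvature to tend to a constant at infinity. The case $p=\infty$ is not covered, although finiteness of $p$ is used only in Lemma \ref{physical} and to normalize the metric on $\partial\B$.

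For numerical work the proof suggests a way of choosing the gauge when the rescaled fields are large. The congruence started on the initial slice need not be regular. After about $\log_2(1/\lambda_0)$ restarts, however, one congruence covers the entire remaining future without caustics, with $\scri$ and $i^+$ at prescribed coordinate locations. Whether this gives an efficient algorithm has not been tested.

\section*{Acknowledgements}
The conformal Gauss gauge and its explicit conformal factor are due to Friedrich \cite{Fr95,Fr03}. The device of overcoming a fixed constant by one large rescaling, and then iterating, is borrowed from elliptic regularity theory in the manner of Morrey and Campanato.

\end{document}
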